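\documentstyle[aps]{revtex}
\begin{document}
\draft
\title{Exact pump-probe line shape of the light-induced Kondo effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pump field that couples a deep impurity level to a Fermi sea creates a Kondo state with a tunable temperature $T_K$. We obtain the probe absorption of this state exactly in the Kondo limit, for every level degeneracy $N$ and every ratio of the pump-probe detuning to $T_K$. The probe modulates $T_K$, and energy conservation expresses the response through the phase shifts of spinons scattered by the impurity. The line shape is a series of nonnegative terms whose weights sum to one. For $N=2$, a single explicit term carries more than $98.6\%$ of the weight. The spectrum is odd in the detuning, with gain below the pump frequency and absorption above it. The Lorentzian peak predicted earlier at the pump frequency cancels identically.
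\end{abstract}

\section{Introduction}

Optical transitions between a localized level and a Fermi sea are sensitive to the Hubbard repulsion on the level. Shahbazyan, Perakis, and Raikh \cite{spr1,spr2} showed that a monochromatic pump turns such a system into an Anderson impurity whose hybridization is set by the light. They found a Kondo logarithm in $\chi^{(3)}$ and identified a light-induced Kondo temperature $T_K$. Beyond $\chi^{(3)}$ they used a large-$N$ variational state, and predicted a Lorentzian absorption peak at the pump frequency.

Light-induced Kondo screening has since been studied in cold atoms by mean-field theory \cite{nakagawa}. Related optical effects in quantum dots involve a hybridization supplied by tunneling \cite{dots}. Periodically driven impurities have been treated in limiting regimes \cite{kng}, at the Toulouse point \cite{heyl}, by approximate numerical methods \cite{numerics}, and for special integrable protocols \cite{pasnoori}. Form-factor methods have given current and spin correlators \cite{lss}, as well as overlaps between states with different $T_K$ \cite{ls98,lsjv}.

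The optical problem requires a different quantity, the two-point function of the exchange operator throughout the Kondo crossover. Reference \cite{lsjv} remarks that this function is not known in general, and we are not aware of a later solution.

In this paper we calculate it, and with it the pump-probe spectrum, without expanding in $1/N$ or in the pump intensity. We combine a boundary conservation law \cite{fk} with the massless form-factor method of Lesage, Saleur, and Skorik \cite{lss}. The spinon phase shifts and the bulk form factors are taken from the literature. The word ``exact'' has its usual meaning in integrable field theory: we rely on the Kondo scaling limit and on the completeness of spinon states, and do not prove them anew.

Section II shows that the peak of Refs.~\cite{spr1,spr2} cancels and gives the corrected large-$N$ spectrum. Section III contains the main result, the line shape for all $N$. Section IV treats the spin-degenerate level, $N=2$, in detail. Section V concludes.

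\section{Absorption and gain near the pump frequency}

We use the model of Ref.~\cite{spr2}. In the frame rotating with the pump,
\begin{equation}
H_A=\sum_{{\bf k}\sigma}\varepsilon_k c^\dagger_{{\bf k}\sigma}c_{{\bf k}\sigma}
+E_d\hat n+\frac U2\hat n(\hat n-1)-V(\hat T+\hat T^\dagger),
\qquad
\hat T^\dagger=\sum_{{\bf k}\sigma}c^\dagger_{{\bf k}\sigma}d_\sigma .
\label{HA}
\end{equation}
Here $\sigma=1,\dots,N$, $\hat n=\sum_\sigma d_\sigma^\dagger d_\sigma$, $E_d=\varepsilon_d+\omega_2$, and $V=\mu{\cal E}_2$. The probe and pump have amplitudes ${\cal E}_{1,2}$ and frequencies $\omega_{1,2}$, and $\mu$ is the dipole matrix element. The band has density of states $g$ and cutoff $D$. We write
\[
\nu=\omega_1-\omega_2,\qquad \Delta=\pi gV^2,\qquad p_0=\pi g\mu^2{\cal E}_1,
\]
so that $p_0$ is the linear absorption above threshold.

As in Ref.~\cite{spr2}, the temperature is zero and the pumped system is in the ground state $|\Omega\rangle$ of $H_A$, with energy $E_0$. Let $|m\rangle$ be the eigenstates, with energies $E_0+\omega_m$. The polarization in the probe direction is
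\begin{equation}
\tilde P(\nu)=\frac{p_0}{\Delta}\sum_m\left[
\frac{|\langle m|V\hat T^\dagger|\Omega\rangle|^2}{\omega_m-\nu-i0}
+\frac{|\langle m|V\hat T|\Omega\rangle|^2}{\omega_m+\nu+i0}\right].
\label{kubo}
\end{equation}
The two terms with $m=\Omega$ have poles at $\nu=0$. Their numerators are equal, so {\em they cancel} for every $N$, $U$, and $\Delta$.

For an operator $B$, define
\begin{equation}
\chi''_B(\nu)=\pi\,{\rm sgn}\,\nu\sum_{m\neq\Omega}
|\langle m|B|\Omega\rangle|^2\,\delta(|\nu|-\omega_m).
\label{chi}
\end{equation}
Let $X=\partial H_A/\partial\ln\Delta=-V(\hat T+\hat T^\dagger)/2$. Since $[H_A,\hat n]=V(\hat T-\hat T^\dagger)$, we have
\[
V\hat T^\dagger=-X-\frac12[H_A,\hat n],\qquad
V\hat T=-X+\frac12[H_A,\hat n].
\]
Substitution in Eq.~(\ref{kubo}) gives, for either sign of $\nu$,
\begin{equation}
{\rm Im}\tilde P(\nu)=\frac{p_0}{\Delta}\,\chi''_{X+\nu\hat n/2}(\nu).
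\label{identity}
\end{equation}
Thus ${\rm Im}\tilde P$ has the sign of $\nu$. A probe tuned below the pump can only be amplified, which excludes an absorption peak centered at $\nu=0$.

It is useful to see the cancellation in the large-$N$ calculation, which will also provide a test of Sec.~III. Take $U=\infty$ and $N\to\infty$ at fixed $\Gamma=N\Delta/\pi$. To leading order, $H_A$ acts in the space spanned by the Fermi sea with an empty level, $|0\rangle$, and the states $N^{-1/2}\sum_\sigma d^\dagger_\sigma c_{{\bf q}\sigma}|0\rangle$. In this space \cite{gs},
\begin{equation}
\langle0|(z-H_A)^{-1}|0\rangle=\left[z-\Gamma\ln\frac{E_d-z}{D}\right]^{-1}.
\label{resolvent}
\end{equation}
The pole is at $z=E_0$. Its residue is $A^2=(1+\Gamma/\tilde E_d)^{-1}$, where $A=\langle0|\Omega\rangle$ and $\tilde E_d=E_d-E_0$. Within the same space,
\begin{equation}
V\hat T|\Omega\rangle=-AH_A|0\rangle,\qquad
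V\hat T^\dagger|\Omega\rangle=-AE_0|0\rangle .
\label{vectors}
\end{equation}
The second relation follows from $\langle0|H_A|\Omega\rangle=E_0A$.

The two vectors are of the same order in $N$, and each has squared overlap $A^4E_0^2$ with $|\Omega\rangle$. The Lorentzian of Ref.~\cite{spr2} results from keeping the first pole and giving it a width $\Delta$. The second vector was taken there to contribute only at order $1/N$.

The actual spectrum comes from the cut of Eq.~(\ref{resolvent}). At this order it vanishes for $|\nu|<\tilde E_d$. For $\tilde E_d<|\nu|\ll D$, Eqs.~(\ref{kubo}), (\ref{resolvent}), and (\ref{vectors}) give
\begin{equation}
{\rm Im}\tilde P=\frac{p_0}{\Delta}\,
\frac{\pi\Gamma A^2\,[E_0+(|\nu|-\nu)/2]^2\,{\rm sgn}\,\nu}
{[\,|\nu|-\Gamma\ln(|\nu|/\tilde E_d-1)]^2+\pi^2\Gamma^2}.
\label{largeN}
\end{equation}
This includes the mixed-valence regime. In the Kondo limit we have $\tilde E_d=T_K\ll\Gamma$, $A^2\simeq T_K/\Gamma$, and $E_0\simeq E_d$, so that
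\begin{equation}
{\rm Im}\tilde P=\frac{p_0}{\Delta}\,\frac{E_d^2}{\Gamma^2}\,
\frac{\pi T_K\,{\rm sgn}\,\nu}{\ln^2(|\nu|/T_K-1)+\pi^2},
\qquad T_K<|\nu|\ll\Gamma .
\label{largeNK}
\end{equation}
There is an absorption maximum at $\nu=2T_K$ and an equal gain maximum at $\nu=-2T_K$.

\section{Exact shape of the spectrum in the Kondo limit}

We first state the result and then derive it. Let $N\ge2$ be arbitrary, and let $U$, finite or infinite, be such that the level is singly occupied. By the Kondo limit we mean $T_K/\Delta\to0$ at fixed
\[
w=|\nu|/T_K .
\]
We normalize $T_K$ so that the linear coefficient of the impurity specific heat is $\pi(N-1)\sin(\pi/N)/(3T_K)$. At large $N$ this agrees with Sec.~II.

Up to corrections suppressed by powers of $T_K/\Delta$,
\begin{equation}
{\rm Im}\tilde P(\nu)=p_0\,\frac{\nu}{\Delta}\left[
\frac{N-1}{12\pi}\,\lambda^2\,{\cal L}_N(w)+\frac N\pi\,\kappa^2\right],
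\qquad
\lambda=\frac{\partial\ln T_K}{\partial\ln\Delta},\quad
\kappa=\frac\pi N\frac{\partial\langle\hat n\rangle}{\partial\ln\Delta}.
\label{main}
\end{equation}
The constants $\lambda$ and $\kappa$ are static properties of $H_A$. For $U=\infty$, one has $T_K\propto D(\Delta/D)^{1/N}e^{\pi E_d/N\Delta}$ \cite{hewson}. Hence $\lambda\simeq\pi|E_d|/N\Delta+1/N$ is large, while $\kappa$ is small and produces only a linear background.

The universal line shape is
\begin{equation}
{\cal L}_N(w)=\Bigl\langle\sin^2\sum_i\delta_{a_i}(wx_i)\Bigr\rangle_N,
\qquad
\cot\delta_a(s)=\frac{1}{s\sin(\pi/N)}-\cot\frac{\pi a}{N},
\label{L}
\end{equation}
with $0<\delta_a<\pi$. The average runs over all ways of sharing the energy $|\nu|$ among spinons of ranks $a_i\in\{1,\dots,N-1\}$, in fractions $x_i$. The probability distribution, given in Eq.~(\ref{measure}), depends only on $N$. In particular, $0\le{\cal L}_N\le1$, and ${\cal L}_N\simeq w^2\sin^2(\pi/N)$ at small $w$.

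The leading term comes from one spinon of rank $1$ and one of rank $N-1$:
\begin{eqnarray}
{\cal L}_N^{\rm pair}(w)&=&\int_0^1dx\,W_N(x)\,
\sin^2\bigl[\delta_1(wx)+\delta_{N-1}(w-wx)\bigr],
\label{pair}\\
W_N(x)&=&\frac{12\,m_N}{N-1}\,\frac{|G(\theta)|^2}{\theta^2+\pi^2},
\qquad\theta=\ln\frac{1-x}{x},
\label{W}\\
\ln|G(\theta)|^2&=&\int_0^\infty\frac{dt}{t}\,\frac{e^{2t/N}-1}{\sinh^2t}
\left(1-\cosh t\,\cos\frac{t\theta}{\pi}\right).
\label{G}
\end{eqnarray}
Here $m_2=1$, and $m_N=N$ for $N\ge3$. With $Z_N=\int_0^1W_N\,dx$, all the other terms together obey
\begin{equation}
0\le{\cal L}_N(w)-{\cal L}_N^{\rm pair}(w)\le1-Z_N
\qquad\mbox{for every }w .
\label{error}
\end{equation}
We show below that $1-Z_2<0.014$ and that $1-Z_N=O(1/N)$ at large $N$.

The Kondo signal therefore varies on the scale $T_K$ and has magnitude $p_0\lambda^2T_K/\Delta$. This exceeds the peak height $p_0\lambda^2(T_K/\Delta)^2$ of Ref.~\cite{spr2} by a factor of order $\Delta/T_K$, which is exponentially large.

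\subsection{The probe as a modulation of $T_K$}

In the Kondo limit, the Schrieffer-Wolff transformation removes the charge fluctuations of the level \cite{hewson}. What remains is an SU($N$) spin at the origin of a line, $-\infty<r<\infty$, along which $N$ fermion species move with unit velocity. Spin and charge separate \cite{affleck}:
\[
H_A\to H_s(T_K)+H_c,\qquad H_c=H_c^0-2\delta_p\,\rho(0).
\]
Here $H_s$ describes the SU($N$)$_1$ currents, of central charge $N-1$, coupled to the spin. The charge sector $H_c^0$ is free, $\rho$ is the charge density, and $\delta_p$ is the potential-scattering phase shift. The Friedel sum rule gives $\partial\delta_p/\partial\ln\Delta=\kappa$.

The operators $X$ and $\hat n$ are local, conserve charge, and are SU($N$) singlets. Each therefore becomes a sum of local singlet operators of the low-energy theory. Those of dimension at most one are the identity, the exchange operator, and $\rho(0)$. No time derivative occurs at this order, because by Schur's lemma the only singlet of dimension zero is the identity. Operators of higher dimension give power corrections.

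The coefficients of this operator expansion do not depend on frequency, so a static variation of $\Delta$ fixes them:
\begin{equation}
X\to{\rm const}+\lambda\,\Theta-2\kappa\,\rho(0),
\qquad\Theta=\frac{\partial H_s}{\partial\ln T_K}.
\label{reduce}
\end{equation}
For $\hat n$ the same formula holds with derivatives taken with respect to $E_d$. The term $\nu\hat n/2$ in Eq.~(\ref{identity}) is thus smaller by a power of $\nu/\Delta$ and can be dropped.

The ground state is a product of spin and charge states, so there is no cross term between $\Theta$ and $\rho(0)$. Free chiral fermions have $\chi''_{\rho(0)}=N\nu/4\pi$. Hence
\begin{equation}
{\rm Im}\tilde P=\frac{p_0}{\Delta}
\left[\lambda^2\chi''_\Theta(\nu)+\frac N\pi\kappa^2\nu\right].
\label{split}
\end{equation}
The second term has the Korringa-Shiba form known from driven quantum dots \cite{flm}.

\subsection{Energy conservation}

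Let ${\cal J}(r)$, $r\ne0$, be the energy density of the spin sector. Since the excitations move in one direction with unit velocity, it is also the energy current. The boundary conservation law, Eqs.~(6) and (8) of Friedan and Konechny \cite{fk}, reads in our notation
\begin{equation}
i[H_s,\Theta]={\cal J}(0^-)-{\cal J}(0^+).
\label{ward}
\end{equation}

To see why it holds, write $H_s=\int{\cal J}dr+H_{\rm imp}$. The right side of Eq.~(\ref{ward}) is then $\dot H_{\rm imp}$. The operator ${\cal D}=\int r{\cal J}dr$ generates dilatations. As $T_K$ is the only scale, $i[H_s,{\cal D}]=H_s-\Theta$. On the other hand, $\partial_t{\cal J}=-\partial_r{\cal J}$ gives $\dot{\cal D}=\int{\cal J}dr=H_s-H_{\rm imp}$. Thus $\Theta=H_{\rm imp}$ up to a constant.

\subsection{Spinon states}

We need two known results.

(i) {\it Phase shifts.} The eigenstates of $H_s$ are scattering states of massless spinons of ranks $a=1,\dots,N-1$, with energies
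\[
E=T_K\,e^{\theta}\,\frac{\sin(\pi a/N)}{\sin(\pi/N)} .
\]
The screened impurity transmits them one by one, multiplying each by a scalar $e^{2i\delta_a}$. The Bethe ansatz gives \cite{bethe,fendley,jaz}
\begin{equation}
2\frac{d\delta_a}{d\theta}=\frac{\sin(\pi a/N)}{\cosh\theta-\cos(\pi a/N)} .
\label{kernel}
\end{equation}
This is the kernel that appears in the exact impurity free energy.

Integration from $\theta=-\infty$ yields $\delta_a=-\arg(1-e^{\theta+i\pi a/N})$, which is the function $\delta_a(E/T_K)$ of Eq.~(\ref{L}). At low energy every spinon is delayed by the same time, $2\sin(\pi/N)/T_K$. This delay reproduces the specific heat used above to normalize $T_K$.

(ii) {\it Form factors.} Without the impurity, let $f(\alpha)$ be the matrix element of ${\cal J}(0)$ between the vacuum and the spinon state $\alpha$. It is the massless limit \cite{lss} of the stress-tensor form factor of the SU($N$) chiral Gross-Neveu model, which is known for any number of particles \cite{smirnov,bfk}. It is homogeneous of degree two in the energies.

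With the normalization $\langle\theta|\theta'\rangle=2\pi\delta(\theta-\theta')$, Eqs.~(15) and (34) of Ref.~\cite{bfk} give, for a rank-one spinon and its antiparticle,
\begin{equation}
|f|^2=(E_1E_2)^2\,\frac{4\cosh^2(\theta/2)}{\theta^2+\pi^2}\,|G(\theta)|^2,
\qquad\theta=\ln\frac{E_2}{E_1}.
\label{f2}
\end{equation}
The normalization $G(i\pi)=1$, used in Eq.~(\ref{G}), ensures that $\int{\cal J}dr$ is the energy.

We now combine these results with Eq.~(\ref{ward}). The current ${\cal J}(0^-)$ has not yet met the impurity, so its matrix elements in the incoming basis are $f(\alpha)$. The current ${\cal J}(0^+)$ has the same matrix elements in the outgoing basis. For an incoming state, therefore,
\begin{equation}
\langle\Omega|{\cal J}(0^-)|\alpha\rangle=f(\alpha),\qquad
\langle\Omega|{\cal J}(0^+)|\alpha\rangle=f(\alpha)\,e^{2i\sum_i\delta_{a_i}} .
\label{inout}
\end{equation}

Integration constants in Eq.~(\ref{kernel}) could only multiply the second expression by an energy-independent phase. To fix it, scale all the energies to zero. The impurity then reaches its strong-coupling fixed point, where ${\cal J}(0^+)={\cal J}(0^-)$. The extra phase must therefore be unity whenever $f(\alpha)\neq0$.

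Equations (\ref{ward}) and (\ref{inout}) determine every transition probability:
\begin{equation}
|\langle\Omega|\Theta|\alpha\rangle|^2=
\frac{4|f(\alpha)|^2}{\omega_\alpha^2}\,\sin^2\sum_i\delta_{a_i},
\qquad\omega_\alpha=\sum_iE_i .
\label{element}
\end{equation}
The central charge fixes the total weight of $|f|^2$. The Fourier transform of $\langle{\cal J}(t){\cal J}(0)\rangle=(N-1)/[8\pi^2(t-i0)^4]$ gives
\[
\sum_\alpha|f(\alpha)|^2\,\delta(\nu-\omega_\alpha)=\frac{(N-1)\nu^3}{48\pi^2},
\qquad\nu>0 .
\]
Put $E_i=\nu x_i$ and use the homogeneity of $f$. It follows that
\begin{equation}
\langle F\rangle_N=\frac{48\pi^2}{N-1}\sum_n\frac1{n!}\sum_{\rm labels}
\int\prod_{i=1}^n\frac{dx_i}{2\pi x_i}\;
\delta\Bigl(1-\sum_ix_i\Bigr)\,|f(x_1,\dots,x_n)|^2\,F
\label{measure}
\end{equation}
is an average over a probability distribution independent of $\nu$ and $T_K$. The labels are the ranks and SU($N$) components of the spinons.

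Inserting Eq.~(\ref{element}) in Eq.~(\ref{chi}), we obtain
\begin{equation}
\chi''_\Theta(\nu)=\frac{N-1}{12\pi}\,\nu\,{\cal L}_N(|\nu|/T_K).
\label{chiTheta}
\end{equation}
Together with Eq.~(\ref{split}), this establishes Eqs.~(\ref{main}) and (\ref{L}).

For a pair with energy fractions $x$ and $1-x$, one has $4x(1-x)\cosh^2(\theta/2)=1$. Equations (\ref{f2}) and (\ref{measure}) then give Eq.~(\ref{W}). The factor $m_N$ counts the $N$ components of the pair. It is halved at $N=2$, where both spinons belong to the same doublet. The remaining states have total probability $1-Z_N$, and $0\le\sin^2\le1$ on each of them. This gives Eq.~(\ref{error}).

\subsection{Large-$N$ limit}

For large $N$, Eq.~(\ref{G}) gives $|G(\theta)|\to1$ and $|G(\theta)|\ge|G(0)|=1-O(1/N)$. Since $\int_0^1dx/(\theta^2+\pi^2)=1/12$, we have $1-Z_N=O(1/N)$.

In the same limit $\delta_{N-1}<\pi/N$, while $\cot\delta_1(s)\simeq N(1-s)/\pi s$. The factor $\sin^2$ in Eq.~(\ref{pair}) becomes a narrow resonance, $(\pi^2/N)\,\delta(wx-1)$. For $\nu>T_K$ this yields
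\begin{equation}
\frac{N-1}{12\pi}\,\nu\,{\cal L}_N^{\rm pair}\;\to\;
\frac{\pi T_K}{12}\,W_\infty(1/w)=\frac{\pi T_K}{\ln^2(w-1)+\pi^2},
\end{equation}
and for $0<\nu<T_K$ the limit is zero. With $\lambda=|E_d|/\Gamma$ we recover Eq.~(\ref{largeNK}), including its prefactor. This is an independent test, since Sec.~II used neither integrability nor Eq.~(\ref{ward}).

\section{Spin-degenerate level}

For $N=2$ there is a single phase shift, $\delta_1(s)=\arctan s$, and Eq.~(\ref{pair}) becomes
\begin{equation}
{\cal L}_2^{\rm pair}(w)=\int_0^1
\frac{w^2\,W_2(x)\,dx}{(1+w^2x^2)\,[1+w^2(1-x)^2]},
\qquad
W_2=\frac{6C\,\theta\sinh(\theta/2)}{\theta^2+\pi^2}\,e^{-\ell(\theta/\pi)} .
\label{L2}
\end{equation}
Here
\begin{eqnarray}
\ell(y)&=&\int_0^\infty\frac{dt}{t}\,\frac{1-\cos ty}{2\cosh^2(t/2)}
=\sum_{n\ge1}(-1)^{n-1}\,n\ln\Bigl(1+\frac{y^2}{n^2}\Bigr),
\label{ell}\\
C&=&\exp\int_0^\infty\frac{dt}{t}\,\frac{1-e^{-t}}{2\cosh^2(t/2)}
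=\frac{A_G^{12}}{2^{1/3}\pi e}\simeq1.83910,
\nonumber
\end{eqnarray}
and $A_G$ is Glaisher's constant. The dependence on $\theta$ follows from Eq.~(\ref{G}) and the identity
\[
\frac{(e^t-1)\cosh t}{\sinh^2t}=2+\frac{2}{e^{2t}-1}-\frac1{2\cosh^2(t/2)} .
\]
To find $C$, subtract $\ln\sinh^2(\theta/2)=2\int_0^\infty dt\,[1-\cosh t\cos(t\theta/\pi)]/(t\sinh t)$ from Eq.~(\ref{G}) and let $\theta\to0$.

\subsection{Accuracy of the pair term}

With $y=\theta/\pi$, the pair weight is
\[
Z_2=\int_{-\infty}^\infty h(y)\,dy,\qquad
h(y)=\frac{3C}{2}\,\frac{y}{1+y^2}\,
\frac{\sinh(\pi y/2)}{\cosh^2(\pi y/2)}\,e^{-\ell(y)} .
\]
The function $h$ is analytic in the strip $|{\rm Im}\,y|\le2/3$. In this strip $|y/(1+y^2)|\le9/5$, and Eq.~(\ref{ell}) gives $|e^{-\ell(y)}|\le e^{-\ell(2i/3)}\le9/5$. The hyperbolic factor is bounded by $\cosh v/(\sinh^2v+1/4)$ with $v=\pi\,{\rm Re}\,y/2$, whose integral over ${\rm Re}\,y$ equals $4$. Hence $\int|h|<36$ along each horizontal line.

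The trapezoidal rule with step $1/3$ therefore has an error below $72/(e^{4\pi}-1)<2.6\times10^{-4}$ (Theorem 5.1 of Ref.~\cite{trapezoid}). The following values were evaluated by hand from Eq.~(\ref{ell}):
\[
\begin{array}{c|cccccc}
j&1&2&3&4&5&6\\ \hline
\ell(j/3)&0.07186&0.24032&0.42777&0.5931&0.7278&0.8363\\
h(j/3)&0.32455&0.48846&0.32870&0.17223&0.08440&0.04109\\[2mm]
j&7&8&9&10&11&12\\ \hline
\ell(j/3)&0.9251&0.9996&1.064&1.120&1.170&1.215\\
h(j/3)&0.02024&0.01012&0.00513&0.00264&0.00137&0.00072
\end{array}
\]
Since $h$ is even and $h(0)=0$, these points contribute $\frac23\sum_jh(j/3)=0.9864$. The omitted points are positive, so $Z_2>0.986$.

Every spinon state satisfies $\sum_i\arctan(wx_i)\le w$. Equation (\ref{error}) therefore sharpens to
\begin{equation}
0\le{\cal L}_2(w)-{\cal L}_2^{\rm pair}(w)\le0.014\,\min(1,w^2).
\label{error2}
\end{equation}
For $w^2\le8$ the denominator in Eq.~(\ref{L2}) is at most $1+w^2$. The relative error is then at most $2(1-Z_2)/Z_2<3\%$.

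\subsection{Monotonicity}

The pair contribution to the absorption, $w{\cal L}_2^{\rm pair}(w)$, is strictly increasing. To the accuracy of Eq.~(\ref{error2}), the maxima found at large $N$ are therefore absent at $N=2$.

To prove this, let $u(x)=W_2(x)/(1-2x)$, which is odd about $x=1/2$. Partial fractions in Eq.~(\ref{L2}) give
\begin{equation}
\frac{d}{dw}\bigl[w{\cal L}_2^{\rm pair}\bigr]=2\int_0^1u(x)\,k'(x)\,dx,
\qquad k(x)=\frac{x}{1+w^2x^2}.
\label{derivative}
\end{equation}
Since $1-2x=\tanh(\pi y/2)$, we have for $y>0$
\[
\frac{d\ln u}{dy}=\left[\frac1y-\ell'(y)\right]
+\left[\frac\pi2\tanh\frac{\pi y}{2}-\frac{2y}{1+y^2}\right].
\]
The first bracket is nonnegative, because $\ell'$ is the sine transform of a positive function that decreases from $1/2$. The second bracket equals $\sum_{n=3,5,\dots}2y/(n^2+y^2)>0$.

Thus $u$ decreases with $x$. It is a positive superposition of step functions equal to $1$ on $(0,s)$, to $-1$ on $(1-s,1)$, and to zero elsewhere, with $s<1/2$. Each of these contributes $k(s)+k(1-s)-k(1)$ to the integral in Eq.~(\ref{derivative}). This is positive, since $k(x)/x$ is strictly decreasing.

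\subsection{Results that include all spinon states}

The first is the low-frequency expansion
\begin{equation}
{\cal L}_2(w)=w^2-\left(\frac13+\frac{9\sqrt3}{10\pi}\right)w^4+O(w^6).
\label{taylor}
\end{equation}
By Eq.~(\ref{L}), the coefficient of $-w^4$ is $(1+2M_3)/3$, where $M_3=\langle\sum_ix_i^3\rangle_2$. To find $M_3$ we use the fact that $\sum_iE_i^3$ is the local conserved charge $\gamma\int:\!{\cal J}^2\!:dr$, with a constant $\gamma$ \cite{ls99}.

The magnetization fixes $\gamma$. A field $B$ coupled to the total $S^z$ produces a uniform energy density ${\cal J}=B^2/8\pi$. The impurity lowers the energy by the total phase $2\sum_i\arctan(E_i/T_K)$ per unit length, that is, by $2{\cal J}/T_K-2\gamma{\cal J}^2/3T_K^3+\dots$. Its magnetization is therefore $b-(\pi\gamma/3)b^3+\dots$, with $b=B/2\pi T_K$. The Bethe-ansatz magnetization is $b-\sqrt3\,\pi b^3+\dots$ \cite{bethe}, so $\gamma=3\sqrt3$.

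On a circle of length $2\pi$, the current creates the state $L_{-n}|{\rm vac}\rangle$, where $L_n$ are the Virasoro generators of central charge one. The infinite line corresponds to $n\to\infty$. To leading order in $n$, the squared norm of this state is $n^3/12$, and $\int:\!{\cal J}^2\!:dr=\pi^{-1}\sum_{j>0}L_{-j}L_j$. For $j<n$ we have $L_jL_{-n}|{\rm vac}\rangle=(n+j)L_{j-n}|{\rm vac}\rangle$, and $j=n$ gives the central term. Hence
\begin{equation}
M_3=\frac\gamma\pi\left[\int_0^1(1+s)^2(1-s)^3ds+\frac1{12}\right]
=\frac{27\sqrt3}{20\pi}\simeq0.7443,
\label{M3}
\end{equation}
which gives Eq.~(\ref{taylor}).

This value was obtained without form factors, so it tests Eq.~(\ref{measure}). From the table, pairs contribute $\int h(y)\,[1-\frac34\cosh^{-2}(\pi y/2)]\,dy\simeq0.734$ to $M_3$. The other states can add at most $0.014$. The value (\ref{M3}) lies inside this narrow window.

The second result is a sum rule. Reference \cite{lsjv} gives the overlap of two ground states whose Kondo temperatures differ by a factor $e^\eta$. In the isotropic case, its Eqs.~(8) and (9) expand as $1-\eta^2[\ln2/(2\pi^2)-1/48]+\dots$. Perturbation theory in $\eta\Theta$ gives $1-(\eta^2/2\pi)\int_0^\infty\chi''_\Theta\,d\nu/\nu^2$. By Eq.~(\ref{chiTheta}),
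\begin{equation}
\int_0^\infty{\cal L}_2(w)\,\frac{dw}{w}=12\ln2-\frac{\pi^2}{2}\simeq3.38 .
\end{equation}
The pair term contributes $\int h(y)\,\pi y\coth(\pi y/2)\,dy\simeq3.29$. This is below the total, as positivity requires, and accounts for $97\%$ of it.

\section{Conclusion}

Equations (\ref{main}) and (\ref{L}) give the probe spectrum of the light-induced Kondo state through the whole crossover, for any $N$. Its signature is an odd gain-absorption profile around the pump frequency. Once the linear background is removed, spectra taken at different pump intensities and frequencies should collapse onto the single curve $w{\cal L}_N(w)$.

The same function describes a weak modulation of any other local parameter that changes $T_K$ and preserves the symmetry. For example, the dissipative charge susceptibility of a quantum dot in the Kondo limit is $\nu$ times the bracket in Eq.~(\ref{main}), with $\partial/\partial\ln\Delta$ replaced by $\partial/\partial E_d$.

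The bound (\ref{error}) controls the absolute error. At very large $w$, the golden rule with the running exchange coupling gives ${\cal L}_N\propto1/\ln^4w$. The pair term decays faster, so this far tail requires the states with more spinons.

Our finite-$N$ solution does not cover the mixed-valence regime, for which we have Eqs.~(\ref{identity}) and (\ref{largeN}). It also does not extend to the linear absorption threshold at $\nu=|E_d|$. Like Ref.~\cite{spr2}, it omits the attraction between the localized hole and the Fermi sea, and assumes a pump that lasts much longer than $\hbar/T_K$.

\end{document}
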